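\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\mean}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Directional expansion in locally finite and amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every ergodic probability-measure-preserving action of a
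countably infinite simple locally finite group is directionally
expansive. For the infinite alternating group, this answers a question
of Bj\"orklund and Fish. More generally, total ergodicity forces
directional expansion for every countable locally finite group whose
infinite quotients have finite simple sections of unbounded order. The
proof rests on a uniform mean ergodic theorem for power maps: if a
finite group has no small nontrivial quotient, then in every unitary
representation $\pi$ the average of $\pi(g^k)$ is close in norm to the
invariant projection. The underlying mechanism is a perturbation
inequality for traces, which also applies to infinite amenable groups.
For finitely generated amenable groups without nontrivial finite
quotients, it shows that quotients of bounded exponent are the only
obstruction to directional expansion of ergodic algebraic actions.
\end{abstract}

\maketitle

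\section{Introduction}

\subsection{Directional expansion}

In an ergodic action, the translates of a set of positive measure fill
the space. It is natural to ask when the translates by a single cyclic
subgroup nearly suffice. Following Bj\"orklund and Fish
\cite{BF24,BF26}, a probability-measure-preserving action
$G\curvearrowright(X,\mu)$ of a countable group is called
\emph{directionally expansive} if
\[
        \sup_{g\in G}\mu(\langle g\rangle B)=1
        \qquad\text{whenever }\mu(B)>0 .
\]
The notion was introduced for $\mathbb Z^r$ in \cite{BF24}, as a tool
for finding simplices of prescribed volume in sets of positive density.

For a unitary representation $(V,\pi)$ of $G$ and a subgroup $H$, let
$P_H$ be the projection onto the space $V^H$ of $H$-fixed vectors. The
representation is \emph{ergodic} if $V^G=\{0\}$, and \emph{totally
ergodic} if $V^H=\{0\}$ whenever $H$ has finite index. For an action,
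these terms refer to the Koopman representation on $L^2_0(X,\mu)$.

It is proved in \cite{BF26} that totally ergodic actions are
directionally expansive for infinite finitely generated nilpotent
groups, and for higher-rank lattices such as
$\operatorname{SL}_n(\mathbb Z)$, $n\geq3$. The first proof uses the
centre of the group, and the second uses character rigidity. Both
produce infinite cyclic subgroups, and neither applies to torsion
groups. Bj\"orklund and Fish ask whether the conclusion holds for the
infinite alternating group $A_\infty$, and whether that group satisfies
a torsion analogue of their cyclic escape property
\cite[Section~1.7]{BF26}. We use the following form of the analogue.

\begin{definition}[Cyclic escape]
A unitary representation $(V,\pi)$ of $G$ has \emph{cyclic escape} if
\[
        \inf_{g\in G}\|P_{\langle g\rangle}v\|=0
        \qquad\text{for every }v\in V.
\]
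Here $g$ may have finite order.
\end{definition}

Cyclic escape of the Koopman representation implies directional
expansion, as in \cite[Lemma~1.3]{BF26}. Indeed, if $v=1_B-\mu(B)$, then
$P_{\langle g\rangle}v$ equals $-\mu(B)$ outside $\langle g\rangle B$,
so
\begin{equation}\label{eq:expansion}
        1-\mu(\langle g\rangle B)
        \leq
        \mu(B)^{-2}\,\|P_{\langle g\rangle}v\|^2 .
\end{equation}

\subsection{Locally finite groups}

A \emph{section} of a group is a quotient of a subgroup. Cyclic groups
of prime order count as simple groups.

\begin{theorem}\label{thm:locally-finite}
Let $G$ be a countably infinite locally finite group. Suppose that every
infinite quotient of $G$ has finite simple sections of unbounded order.
Then every totally ergodic unitary representation of $G$ has cyclic
escape, and all totally ergodic actions of $G$ are directionally
expansive.
\end{theorem}

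The hypothesis holds if every infinite quotient contains elements of
arbitrarily large prime order. It also holds for all infinite simple
locally finite groups. In that case a random direction works, and its
distribution does not depend on the action.

\begin{corollary}\label{cor:simple}
Every countably infinite simple locally finite group $G$ is the union of
an increasing sequence of finite subgroups $F_n$ with the following
properties.
\begin{enumerate}
\item For every unitary representation $\pi$ of $G$ and every $k\geq1$,
\[
        \frac1{|F_n|}\sum_{g\in F_n}\pi(g^k)\longrightarrow P_G
        \qquad\text{strongly}.
\]
\item For every ergodic action $G\curvearrowright(X,\mu)$ and every set
$B$ of positive measure,
\[
        \frac1{|F_n|}\sum_{g\in F_n}\mu(\langle g\rangle B)
        \longrightarrow1 .
\]
\end{enumerate}
For $G=A_\infty$, one can take $F_n=A_n$.
\end{corollary}

Thus both forms of the question of Bj\"orklund and Fish have a positive
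answer. No description of the characters of $G$ is needed.

\subsection{Power maps on finite groups}

These results come from a theorem which is uniform over all finite
groups and all their representations. For a finite group $F$ and
$k\geq1$, put
\[
        \theta_k(F)=\max_Q\frac{|\{x\in Q:x^k=e\}|}{|Q|},
\]
where $Q$ ranges over the nontrivial quotients of $F$. The maximum is
zero if $F$ is trivial.

\begin{theorem}\label{thm:finite}
For every $k\geq1$ and $\eps>0$ there is $\eta>0$ such that the
following hold for every finite group $F$ with $\theta_k(F)\leq\eta$.
\begin{enumerate}
\item Every irreducible character $\chi$ of $F$ with $\chi(1)>1$
satisfies
\[
        \frac1{|F|}\sum_{g\in F}
        \left|\frac{\chi(g^k)}{\chi(1)}\right|^2\leq\eps .
\]
\item Every unitary representation $\pi$ of $F$ satisfies
\[
        \Bigl\|\frac1{|F|}\sum_{g\in F}\pi(g^k)-P_F\Bigr\|\leq\eps .
\]
\end{enumerate}
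In particular, there is $R=R(k,\eps)$ such that both conclusions hold
whenever $F$ has no nontrivial quotient of order at most $R$.
\end{theorem}

A nontrivial quotient of order at most $R$ violates part (2) for $k=R!$
and $\eps<1$. Hence, along a sequence of finite groups, the norm in part
(2) tends to zero uniformly in $\pi$ for every $k$ if and only if the
least order of a nontrivial quotient tends to infinity. In that case,
part (1) says that the eigenvalues of a random element equidistribute on
the circle in all irreducible representations of dimension greater than
one.

For $k=2$, part (2) follows from the Frobenius--Schur formula and
Jordan's theorem. For nonabelian simple $F$, the theorem follows from
the results of Larsen, Shalev and Tiep on word maps \cite{LST}. Our
proof uses neither character estimates for simple groups nor a bound on
the number of generators. The classification of finite simple groups
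enters only in the last sentence of the theorem, through a result of
Dixon, Pyber, Seress and Shalev \cite{DPSS}.

Guralnick and Malle \cite{GM} showed that a finite simple group has an
element with small eigenspaces in each complex irreducible
representation of large degree. They also found irreducible groups of
arbitrarily large degree in which every element fixes at least a ninth
of the space. Theorem~\ref{thm:finite} bounds the simple sections of all
such examples.

\begin{corollary}\label{cor:fixed}
For every $\eps>0$ there is $R$ such that every finite irreducible
subgroup of $U(d)$ with a simple section of order greater than $R$
contains an element whose fixed space has dimension at most $\eps d$.
\end{corollary}

The proof of Theorem~\ref{thm:finite} is by contradiction. If
$|\chi(g^k)|/\chi(1)$ is large for many $g$, then there is a supply of
elements of large normalized trace. We use them to perturb a random
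element $w$ while controlling all but one of its occurrences in $w^k$.
If the perturbations have a spectral gap, this forces $w^k$ to have
small trace. The spectral gap is proved by running the same argument in
a representation where the gap is as small as possible.

The perturbation is modelled on Ab\'ert's argument for permutation
groups \cite{Abert}, in which one changes the last point of a trajectory
and keeps the earlier points fixed. Related constraints imposed by large
fixed sets in measure-preserving actions are studied in \cite{ACTT}.

\subsection{Amenable groups}

The perturbation inequality needs only a trace and an invariant mean. It
therefore applies to amenable groups about which no structural
information is available. An \emph{algebraic action} is an action by
automorphisms of a compact metrizable abelian group, equipped with Haar
measure.

\begin{theorem}\label{thm:amenable}
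Let $G$ be a countably infinite amenable group. Assume that $G$ is
simple, or that $G$ is finitely generated and has no nontrivial finite
quotient. The following are equivalent.
\begin{enumerate}
\item $G$ has no nontrivial quotient of bounded exponent.
\item Every ergodic unitary representation of $G$ which generates a
finite von Neumann algebra has cyclic escape.
\item For every ergodic action of $G$ on an atomless standard
probability space $(X,\mu)$ and every $L\geq1$,
\[
        \inf_{g\in G}\mu\{x:|\langle g\rangle x|\leq L\}=0 .
\]
\end{enumerate}
If $G$ is finitely generated, they are also equivalent to the following.
\begin{enumerate}
\item[(4)] Every ergodic algebraic action of $G$ is directionally
expansive.
\end{enumerate}
\end{theorem}

The theorem applies, for example, to the finitely generated simple
amenable groups of Juschenko and Monod \cite{JM}.

\subsection{Obstructions and remaining cases}

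An infinite quotient of bounded exponent always gives a totally ergodic
action which is not directionally expansive \cite[Theorem~1.9]{BF26}.
Some condition on quotients is therefore necessary in
Theorem~\ref{thm:locally-finite}. The locally finite groups which it
does not cover have an infinite quotient whose element orders involve
only finitely many primes.

\begin{question}
Let $G$ be a countable locally finite group with no infinite quotient of
bounded exponent. Must all totally ergodic actions of $G$ be
directionally expansive?
\end{question}

Theorem~\ref{thm:amenable} does not give directional expansion for
arbitrary ergodic actions. Its proof passes from a matrix coefficient to
a trace by averaging over conjugates, and in general this limit can
acquire invariant vectors. For locally finite groups, the uniformity in
Theorem~\ref{thm:finite} avoids this difficulty. The polycyclic
conjecture of \cite{BF26} is not considered here.

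\setcounter{tocdepth}{2}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Words with constants in tracial algebras}\label{sec:words}

Throughout this section, $G$ is a finite or countably infinite amenable
group and $\mean$ is a left-invariant mean on $G$. We write $\mean_w$
for the mean in the variable $w$. Let $M$ be a von Neumann algebra with
a faithful normal tracial state $\tau$, and put
\[
        \langle x,y\rangle=\tau(y^*x),
        \qquad
        \|x\|_2=\langle x,x\rangle^{1/2}.
\]
Tensor powers of $M$ carry the product trace. We fix a homomorphism from
$G$ to the unitary group of $M$ and omit it from the notation. A
\emph{contraction} is an element of operator norm at most one.

\subsection{The independence defect}

For $m\geq0$ and $w\in G$, define a linear map from the algebraic tensor
power $M^{\otimes(m+1)}$ to $M$ by
\[
        \Pi_w(x_0\otimes\cdots\otimes x_m)=x_0wx_1w\cdots wx_m .
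\]
Its failure to be an isometry on average is measured by
\[
        \beta_m=\sup_{X,Y}
        \bigl|\mean_w\langle\Pi_wX,\Pi_wY\rangle-\langle X,Y\rangle\bigr|,
\]
where $X$ and $Y$ range over tensor products of $m+1$ contractions.
Clearly $\beta_0=0$. If $Z=\sum_ic_iX_i$ is a finite linear combination
of such tensors, then expanding the square gives
\begin{equation}\label{eq:norm}
        \mean_w\|\Pi_wZ\|_2^2
        \leq
        \|Z\|_2^2+\Bigl(\sum_i|c_i|\Bigr)^2\beta_m .
\end{equation}

\begin{lemma}\label{lem:trace}
Suppose that $M$ contains $n$ pairwise orthogonal unitaries. Then, for
$m\geq1$ and contractions $x_0,\ldots,x_m$,
\[
        \mean_w|\tau(x_0wx_1\cdots wx_m)|^2\leq\frac1n+\beta_m .
\]
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_n$ be the unitaries, and put
\[
        Z=\frac1n\sum_{i=1}^n
        u_ix_0\otimes x_1\otimes\cdots\otimes x_{m-1}\otimes x_mu_i^* .
\]
Then $\tau(\Pi_wZ)=\tau(x_0wx_1\cdots wx_m)$. Multiplication by
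contractions does not increase $\|\cdot\|_2$, so
$\|Z\|_2^2\leq\|\frac1n\sum_iu_i\otimes u_i^*\|_2^2=1/n$. Now apply
\eqref{eq:norm}.
\end{proof}

We shall estimate $\beta_m$ by induction on $m$. A \emph{test functional
of length $m\geq1$} is a functional on $M$ of the form
\begin{equation}\label{eq:test}
        f(t)=\mean_w\langle t\,wx_1\cdots wx_m,\;wy_1\cdots wy_m\rangle,
\end{equation}
where the $x_j$ and $y_j$ are contractions. Since $\tau$ is a trace,
$f(t)=\tau(tb)$ for a contraction $b\in M$, namely the weak mean of
$(wx_1\cdots wx_m)(wy_1\cdots wy_m)^*$. In particular,
$|f(t)|\leq\|t\|_2$.

If $X=x_0\otimes\cdots\otimes x_m$ and $Y=y_0\otimes\cdots\otimes y_m$,
then $\mean_w\langle\Pi_wX,\Pi_wY\rangle=f(y_0^*x_0)$. In $f(1)$ the two
leading copies of $w$ cancel, so $f(1)$ is within $\beta_{m-1}$ of
$\prod_{j\geq1}\langle x_j,y_j\rangle$. Therefore
\begin{equation}\label{eq:recursion}
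        \beta_m\leq\beta_{m-1}+\sup_{f,t}|f(t)-\tau(t)f(1)|,
\end{equation}
where $f$ ranges over test functionals of length $m$ and $t$ over
contractions.

\subsection{The perturbation inequality}

For a finitely supported probability measure $\nu$ on $G$, put
\[
        \Phi_\nu(t)=\int v^{-1}tv\,d\nu(v),
        \qquad
        \kappa(\nu)=\iint
        \bigl|\tau(u^{-1}v)-\overline{\tau(u)}\tau(v)\bigr|
        \,d\nu(u)\,d\nu(v).
\]
The integrand defining $\kappa(\nu)$ is
$|\langle v^\circ,u^\circ\rangle|$, where $x^\circ=x-\tau(x)1$. It is
unchanged when $u$ and $v$ are both inverted.

\begin{proposition}\label{prop:perturbation}
Suppose that $|\tau(v)|\geq c>0$ for all $v\in\supp\nu$. Then every test
functional $f$ of length $m$ and every contraction $t$ satisfy
\[
        |f(t)-f(\Phi_\nu t)|
        \leq
        2c^{1-m}\bigl((m-1)\kappa(\nu)+4\beta_{m-1}\bigr)^{1/2}.
\]
\end{proposition}

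\begin{proof}
Put $r=m-1$ and $\alpha=c^{-r}(r\kappa(\nu)+4\beta_r)^{1/2}$. Given
contractions $z_1,\ldots,z_r$ and contractions $t_v$ indexed by
$v\in\supp\nu$, consider the tensor
\[
        Z=\int t_v\otimes
        \bigl(\tau(v)^{-r}z_1v\otimes\cdots\otimes z_rv
        -z_1\otimes\cdots\otimes z_r\bigr)\,d\nu(v),
\]
which is zero if $r=0$. We claim that
\begin{equation}\label{eq:error}
        \mean_w\|\Pi_wZ\|_2^2\leq\alpha^2 .
\end{equation}
Let $R_v=\tau(v)^{-r}v^{\otimes r}-1$. Then
\[
        |\langle R_v,R_u\rangle|
        =
        \left|\frac{\tau(u^{-1}v)^r}
        {(\overline{\tau(u)}\tau(v))^r}-1\right|
        \leq
        rc^{-2r}\bigl|\tau(u^{-1}v)-\overline{\tau(u)}\tau(v)\bigr| .
\]
Since $Z=(1\otimes z_1\otimes\cdots\otimes z_r)\int t_v\otimes R_v\,d\nu(v)$
and $|\langle t_v,t_u\rangle|\leq1$, we get
$\|Z\|_2^2\leq rc^{-2r}\kappa(\nu)$. The absolute values of the
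coefficients in $Z$ sum to at most $2c^{-r}$. Thus \eqref{eq:norm} gives
\eqref{eq:error}. The same estimate holds with $v^{-1}$ in place of $v$.

Let $f$ be as in \eqref{eq:test}. For every $v\in G$, we have
\begin{multline}\label{eq:transfer}
        \mean_w\bigl\langle t\,wx_1\cdots wx_m,\;
        w(y_1v^{-1})\cdots w(y_rv^{-1})\,wy_m\bigr\rangle\\
        =
        \mean_w\bigl\langle v^{-1}tv\,w(x_1v)\cdots w(x_rv)\,wx_m,\;
        wy_1\cdots wy_m\bigr\rangle .
\end{multline}
To see this, replace $w$ by $vw$ on the left. The second argument
becomes $vwy_1\cdots wy_m$, and its initial factor $v$ can be moved to
the first argument.

Multiply \eqref{eq:transfer} by $\tau(v)^{-r}$ and integrate with
respect to $\nu$. The right side becomes
\[
        f(\Phi_\nu t)
        +\mean_w\langle(\Pi_wZ)\,wx_m,\;wy_1\cdots wy_m\rangle,
\]
where $Z$ is formed with $t_v=v^{-1}tv$ and $z_j=x_j$. On the left, the
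scalar enters the second argument as $\tau(v^{-1})^{-r}$. Hence the left
side becomes
\[
        f(t)+\mean_w\langle t\,wx_1\cdots wx_m,\;(\Pi_wZ')\,wy_m\rangle,
\]
where $Z'$ is formed with $t_v=1$, $z_j=y_j$, and $v^{-1}$ in place of
$v$. By \eqref{eq:error} and the Cauchy--Schwarz inequality, each of the
two error terms has absolute value at most $\alpha$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Power maps on finite groups}

In this section we prove Theorem~\ref{thm:finite}. Throughout, $k\geq1$
is fixed, $F$ is a nontrivial finite group, and $w$ is a uniformly
random element of $F$. For $E\subseteq F$ we write $\Prob(E)=|E|/|F|$.

For an irreducible unitary representation $\sigma$ of $F$, let
$\tau_\sigma$ be its character divided by its degree, and put
\[
        d_\sigma(x)=1-\operatorname{Re}\tau_\sigma(x)
        =\tfrac12\|\sigma(x)-1\|_2^2\in[0,2].
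\]
By a \emph{class measure} we mean a probability measure $\nu$ on $F$
which is invariant under conjugation and inversion. By Schur's lemma,
$\int\sigma\,d\nu$ is then the scalar $1-\int d_\sigma\,d\nu$. We set
\[
        \gap(\nu)=\min_{\sigma\neq1}\int d_\sigma\,d\nu .
\]

\subsection{Characters of small degree}

\begin{lemma}\label{lem:small-degree}
Suppose that $\theta_k(F)\leq\eta<1$.
\begin{enumerate}
\item If $\lambda$ is a nontrivial linear character of $F$, then
$\lambda(w^k)$ is uniformly distributed on the $n$th roots of unity for
some $n\geq1/\eta$.
\item Every irreducible representation of $F$ has dimension one or at
least $D(\eta)$, where $D(\eta)\to\infty$ as $\eta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $e^k=e$, every nontrivial quotient of $F$ has order at least
$1/\eta$. The image of $\lambda$ is cyclic of some order $n\geq1/\eta$.
A common prime divisor of $n$ and $k$ would give a nontrivial quotient
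satisfying $x^k=e$ identically. Thus $n$ and $k$ are coprime, which
proves (1).

By Jordan's theorem \cite[Theorem~14.12]{Isaacs}, a finite subgroup of
$U(d)$ has an abelian normal subgroup of index at most some constant
$J(d)$. If $J(d)<1/\eta$, then every $d$-dimensional representation of
$F$ has abelian image. This proves (2).
\end{proof}

We also use a standard inequality from the theory of quasirandom groups;
compare \cite{Gowers}. If all irreducible constituents of a
finite-dimensional unitary representation $\rho$ have dimension at least
$D$, then
\begin{equation}\label{eq:quasirandom}
        \E|\langle\rho(w)x,y\rangle|^2\leq\|x\|^2\|y\|^2/D .
\end{equation}
Indeed, the left side is $\langle Ty,y\rangle$ for a positive operator
$T$ of trace $\|x\|^2$ which commutes with $\rho$, and every eigenspace
of $T$ has dimension at least $D$.

\subsection{Large character values and a spectral gap}

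\begin{proposition}\label{prop:gap-implies-decay}
For all $c,\gamma,\eps\in(0,1)$ there is $\eta>0$ with the following
property. Suppose that $\theta_k(F)\leq\eta$ and that $\sigma$ is
irreducible of dimension greater than one. If there is a class measure
$\nu$ with
\[
        \gap(\nu)\geq\gamma
        \qquad\text{and}\qquad
        |\tau_\sigma|\geq c\ \text{ on }\supp\nu,
\]
then $\E|\tau_\sigma(w^k)|^2<\eps$.
\end{proposition}

\begin{proof}
Let $M$ be the full matrix algebra on the space of $\sigma$, with its
normalized trace $\tau$. Let $M^\circ$ be the subspace of matrices of
trace zero. The group $F$ acts on $M^\circ$ by conjugation, without
nonzero invariant vectors.

Suppose first that $M^\circ$ contains a linear character $\lambda$. Then
$\lambda\otimes\sigma\cong\sigma$, so $\tau_\sigma$ vanishes outside
$\ker\lambda$. Lemma~\ref{lem:small-degree}(1) gives
$\E|\tau_\sigma(w^k)|^2\leq\eta$.

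Otherwise, all constituents of $M^\circ$ have dimension at least
$D=D(\eta)$. We apply Section~\ref{sec:words}, with $\mean$ the uniform
average on $F$. Since $\nu$ is invariant under conjugation,
\eqref{eq:quasirandom} gives $\kappa(\nu)\leq D^{-1/2}$.

Put $\Psi=\frac12(\mathrm{id}+\Phi_\nu)$. This map sends contractions to
contractions. It is self-adjoint on $M^\circ$, with spectrum in
$[0,1-\gamma/2]$. Thus, for a contraction $t$ and $n\geq1$,
\[
        \|\Psi^nt-\tau(t)1\|_2\leq(1-\gamma/2)^n .
\]
Apply Proposition~\ref{prop:perturbation} to
$t,\Psi t,\ldots,\Psi^{n-1}t$, and insert the result in
\eqref{eq:recursion}. We obtain, for all $m,n\geq1$,
\[
        \beta_m\leq\beta_{m-1}
        +nc^{1-m}\bigl((m-1)D^{-1/2}+4\beta_{m-1}\bigr)^{1/2}
        +(1-\gamma/2)^n .
\]
Since $\beta_0=0$, induction on $m$ shows that $\beta_m\to0$ as
$D\to\infty$, at a rate depending only on $m$, $c$ and $\gamma$.

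Finally, $M$ contains $\dim\sigma\geq D$ pairwise orthogonal diagonal
unitaries. Lemma~\ref{lem:trace} gives
$\E|\tau_\sigma(w^k)|^2\leq D^{-1}+\beta_k$, which is less than $\eps$
when $\eta$ is small enough.
\end{proof}

\subsection{Products of small elements}

The next lemma rescales a small spectral gap to one of constant size,
while keeping the character values large. The stopping argument in its
proof is that of Hoffmann-J\o rgensen's inequality \cite{HJ}.

\begin{lemma}\label{lem:rescaling}
Let $\sigma$ be irreducible, let $0<\delta\leq2^{-18}$, and let $\nu_0$
be a class measure such that
\[
        \gap(\nu_0)\geq\frac\delta2,
        \qquad
        \int d_\sigma\,d\nu_0\leq\delta,
        \qquad
        d_\sigma\leq\frac1{32}\ \text{ on }\supp\nu_0 .
\]
Then there is a class measure $\nu$ with $\gap(\nu)\geq2^{-20}$ and
$|\tau_\sigma|\geq1/2$ on $\supp\nu$.
\end{lemma}

\begin{proof}
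Put $s=2^{-16}$, and choose an odd integer $n$ with
$s/2\leq n\delta\leq s$. Let $x_0=e,x_1,\ldots,x_n$ be the random walk
whose increments $x_{j-1}^{-1}x_j$ are independent with law $\nu_0$. The
function
\[
        \ell(x)=\|\sigma(x)-1\|_2=\sqrt{2d_\sigma(x)}
\]
is symmetric and subadditive, and each increment has length at most
$1/4$. For $j\leq n$ we have
$\E\,\ell(x_j)^2\leq2(1-(1-\delta)^j)\leq2s$. Hence
\begin{equation}\label{eq:markov}
        \Prob(\ell(x_j)>1/4)\leq32s .
\end{equation}

Let $T$ be the first $j\leq n$ with $\ell(x_j)>1/2$, and put $T=\infty$
if there is none. Conditionally on $T=j$, the element $x_j^{-1}x_n$ has
the law of $x_{n-j}$. If its length is at most $1/4$, then
$\ell(x_n)>1/4$. Thus \eqref{eq:markov} gives
$(1-32s)\Prob(T\leq n)\leq32s$, and so $\Prob(T\leq n)\leq64s$.

If $\ell(x_n)>1$, then $T\leq n$ and $\ell(x_T)\leq3/4$, so
$\ell(x_T^{-1}x_n)>1/4$. A second application of \eqref{eq:markov} gives
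\[
        \Prob(\ell(x_n)>1)\leq64s\cdot32s=2^{11}s^2 .
\]

Let $\nu$ be the law of the element which equals $x_n$ when
$\ell(x_n)\leq1$ and equals $e$ otherwise. This is a class measure, and
$\operatorname{Re}\tau_\sigma\geq1/2$ on its support. Let $\rho$ be any
nontrivial irreducible representation. Since $n$ is odd,
\[
        \E\,d_\rho(x_n)
        =1-\Bigl(1-\int d_\rho\,d\nu_0\Bigr)^n
        \geq1-(1-\delta/2)^n\geq1-e^{-s/4}\geq\frac s8 .
\]
Therefore $\int d_\rho\,d\nu\geq s/8-2^{12}s^2=2^{-20}$.
\end{proof}

\subsection{A uniform spectral gap for powers}

Call $E\subseteq F$ \emph{normal} if it is invariant under conjugation
and inversion. For such a set, let $\nu_E$ be the law of the element
which equals $w^k$ when $w\in E$ and equals $e$ otherwise. This is a
class measure.

\begin{proposition}\label{prop:uniform-gap}
For every $\eps\in(0,1)$ there is $\eta>0$ such that, if
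$\theta_k(F)\leq\eta$, then every normal set $E$ with
$\Prob(E)\geq\eps$ satisfies
\[
        \gap(\nu_E)\geq2^{-18}\eps^3 .
\]
\end{proposition}

\begin{proof}
Put $\gamma=2^{-18}\eps^3$, and assume that $\eta\leq\eps/8$. Suppose
that some normal set of measure at least $\eps$ has gap less than
$\gamma$. We choose a minimal example with a penalty term, in the spirit
of Ekeland's variational principle \cite{Ekeland}.

Call a normal set $E$ \emph{admissible} if
\[
        \Prob(E)\geq\eps/2+64\gap(\nu_E).
\]
The given set is admissible, since $64\gamma\leq\eps/2$. Choose an
admissible set $E$ for which $\delta=\gap(\nu_E)$ is least. Then
$\delta<\gamma$. Let $\sigma$ be a nontrivial irreducible representation
with $\int d_\sigma\,d\nu_E=\delta$.

First, $\delta>0$. Otherwise $w^k\in\ker\sigma$ for all $w\in E$, and
the quotient $F/\ker\sigma$ would give $\theta_k(F)\geq\eps/2$.

Second, $\dim\sigma>1$. Indeed, if $\sigma$ were linear, then by
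Lemma~\ref{lem:small-degree}(1) the event
$|\arg\sigma(w^k)|\leq\pi\eps/8$ would have probability at most
$\eps/8+\eta\leq\eps/4$. This would imply
\[
        \delta\geq\frac\eps4\Bigl(1-\cos\frac{\pi\eps}8\Bigr)
        \geq\frac{\eps^3}{128}>\gamma .
\]

Now consider the normal set
\[
        E'=\{w\in E:d_\sigma(w^k)\leq1/32\}.
\]
Markov's inequality gives $\Prob(E\setminus E')\leq32\delta$, and hence
$\Prob(E')\geq\eps/2+32\delta$. If $\gap(\nu_{E'})\leq\delta/2$, then
$E'$ is admissible, contrary to the choice of $E$. Thus
$\gap(\nu_{E'})>\delta/2$, and Lemma~\ref{lem:rescaling} applies to
$\nu_0=\nu_{E'}$.

The resulting measure satisfies the hypotheses of
Proposition~\ref{prop:gap-implies-decay}, with the absolute constants
$1/2$ and $2^{-20}$. If $\eta$ is small enough in terms of $k$ and
$\eps$, it follows that $\E|\tau_\sigma(w^k)|^2<\eps/8$. On the other
hand,
\[
        \E|\tau_\sigma(w^k)|^2\geq(31/32)^2\,\Prob(E')>\eps/8,
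\]
a contradiction.
\end{proof}

\subsection{Completion of the finite theorem}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\eps\in(0,1)$, let $\sigma$ be irreducible of dimension greater
than one, and put
\[
        E=\{w\in F:|\tau_\sigma(w^k)|\geq\eps\}.
\]
Suppose that $\Prob(E)\geq\eps$. For small $\eta$,
Proposition~\ref{prop:uniform-gap} gives
$\gap(\nu_E)\geq2^{-18}\eps^3$. Also $|\tau_\sigma|\geq\eps$ on
$\supp\nu_E$. After decreasing $\eta$,
Proposition~\ref{prop:gap-implies-decay} gives
$\E|\tau_\sigma(w^k)|^2<\eps^3$, which contradicts $\Prob(E)\geq\eps$.
Thus $\Prob(E)<\eps$, and $\E|\tau_\sigma(w^k)|^2\leq\eps+\eps^2$. As
$\eps$ is arbitrary, this proves part (1).

The operator $\E\,\pi(w^k)$ acts on the $\sigma$-isotypic component of
$\pi$ as the scalar $\E\,\tau_\sigma(w^k)$. This scalar is one for
trivial $\sigma$, and is zero for the other linear characters by
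Lemma~\ref{lem:small-degree}(1). In all remaining cases it is uniformly
small by part (1). This proves part (2).

For the last assertion, note that the proportion of solutions of
$x^k=e$ does not decrease on passing to a quotient. Hence $\theta_k(F)$
is attained on a simple quotient $S$. If $S$ is cyclic of prime order
greater than $k$, the proportion is $1/|S|$. For nonabelian $S$, Dixon,
Pyber, Seress and Shalev \cite{DPSS} proved that the probability that a
fixed nontrivial word vanishes on random elements of $S$ tends to zero
as $|S|\to\infty$. Thus $\theta_k(F)\leq\eta$ once all nontrivial
quotients of $F$ are large enough.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Locally finite groups}

In this section we prove Theorem~\ref{thm:locally-finite} and
Corollaries~\ref{cor:simple} and~\ref{cor:fixed}.

\subsection{Cyclic projections in finite groups}

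As in \cite{BF26}, we bound cyclic projections by Fej\'er averages. For
every unitary representation and every $L\geq1$,
\begin{equation}\label{eq:fejer}
        \|P_{\langle g\rangle}v\|^2
        \leq
        \Bigl\|\frac1L\sum_{j=0}^{L-1}\pi(g^j)v\Bigr\|^2
        =
        \sum_{|k|<L}\frac{L-|k|}{L^2}\langle\pi(g^k)v,v\rangle .
\end{equation}

\begin{proposition}\label{prop:finite-escape}
For every $\eps>0$ there is $R$ such that, if the finite group $F$ has
no nontrivial quotient of order at most $R$, then
\[
        \frac1{|F|}\sum_{g\in F}\|P_{\langle g\rangle}v\|^2
        \leq\|P_Fv\|^2+\eps\|v\|^2
\]
for every vector $v$ in every unitary representation of $F$.
\end{proposition}

\begin{proof}
Put $v'=v-P_Fv$. Then
$\|P_{\langle g\rangle}v\|^2=\|P_Fv\|^2+\|P_{\langle g\rangle}v'\|^2$.
Choose $L\geq2/\eps$, and choose $R$ so that
Theorem~\ref{thm:finite}(2) holds with error $\eps/2$ for all
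$1\leq k<L$. Apply \eqref{eq:fejer} to $v'$ and average over $g$. The
result is at most $(1/L+\eps/2)\|v'\|^2$.
\end{proof}

\subsection{Subgroups without small quotients}

For a locally finite group $G$, let $\mathcal F_R$ be the family of
finite subgroups with no nontrivial quotient of order at most $R$. Let
$G_R$ be their union.

\begin{lemma}\label{lem:GR}
The family $\mathcal F_R$ is directed by inclusion, $G_R$ is a normal
subgroup of $G$, and every finite simple section of $G/G_R$ has order at
most $R$.
\end{lemma}

\begin{proof}
If $F_1,F_2\in\mathcal F_R$, then $\langle F_1,F_2\rangle$ is finite. A
homomorphism from it to a group of order at most $R$ is trivial on both
$F_1$ and $F_2$. Thus $\langle F_1,F_2\rangle\in\mathcal F_R$. Since the
family is invariant under conjugation, $G_R$ is a normal subgroup.

Suppose that $S$ is a finite simple section of $G/G_R$ with $|S|>R$.
Lifting the elements of $S$, we find a finite subgroup $F\leq G$ and a
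surjection $q:F\to S$ which is trivial on $F\cap G_R$. Choose $F$ of
least order. No proper normal subgroup of $F$ maps onto $S$, so each of
them lies in $\ker q$. Hence every nontrivial quotient of $F$ has order
at least $|S|$. It follows that $F\leq G_R$, so $q$ is trivial. This is
a contradiction.
\end{proof}

\subsection{Completion of the locally finite theorem}

\begin{proof}[Proof of Theorem~\ref{thm:locally-finite}]
Let $v$ be a unit vector in a totally ergodic representation, let
$\eps>0$, and take $R$ from Proposition~\ref{prop:finite-escape}. By
Lemma~\ref{lem:GR} and the hypothesis on $G$, the quotient $G/G_R$ is
finite. Hence $P_{G_R}v=0$.

Along the directed family $\mathcal F_R$, the projections $P_F$ decrease
to $P_{G_R}$. Choose $F\in\mathcal F_R$ with $\|P_Fv\|^2\leq\eps$.
Proposition~\ref{prop:finite-escape} gives $g\in F$ with
$\|P_{\langle g\rangle}v\|^2\leq2\eps$. The assertion about actions
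follows from \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
By a theorem of Kegel, every finite subgroup of a simple locally finite
group embeds in a finite simple section; see \cite[Chapter~4]{KW}. Thus
$G$ has finite simple sections of unbounded order. By
Lemma~\ref{lem:GR}, each $G_R$ is nontrivial, and so $G_R=G$. We can
therefore choose an increasing sequence $F_n\in\mathcal F_n$ with union
$G$.

The rest of the proof uses only that the $F_n$ increase to $G$ and that
the least order of a nontrivial quotient of $F_n$ tends to infinity.
These properties also hold for $A_n\leq A_\infty$. Since
$P_{F_n}\to P_G$ strongly, part (1) follows from
Theorem~\ref{thm:finite}(2). Part (2) follows from
Proposition~\ref{prop:finite-escape} and \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Take $R$ from Proposition~\ref{prop:finite-escape}, and let $G\leq U(d)$
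be as in the statement. By Lemma~\ref{lem:GR}, the subgroup $F=G_R$ is
nontrivial and normal, and belongs to $\mathcal F_R$. Irreducibility
gives $P_F=0$. Summing the inequality of
Proposition~\ref{prop:finite-escape} over an orthonormal basis, we find
that the average rank of $P_{\langle g\rangle}$ over $g\in F$ is at most
$\eps d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Amenable groups}

In this section we prove Theorem~\ref{thm:amenable}. Throughout, $G$ is
as in that theorem. Until Subsection~\ref{subsec:completion}, we also
assume that $G$ has no nontrivial quotient of bounded exponent.
Equivalently, the $m$th powers generate $G$ for every $m\geq1$.

Every proper subgroup of $G$ has infinite index, and every
finite-dimensional unitary representation of $G$ is trivial. In the
finitely generated case, the second assertion follows from Mal'cev's
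theorem that finitely generated linear groups are residually finite
\cite{Malcev}. In the simple case, it follows from the Tits alternative
\cite{Tits}, by which amenable linear groups in characteristic zero are
virtually solvable. Consequently, if a unitary representation $\rho$ is
ergodic, then so is $\rho\otimes\overline\rho$.

Fix finitely supported symmetric probability measures $\mu_n$ on $G$
with $\|g\mu_n-\mu_n\|_1\to0$ for all $g\in G$. For example, take the
law of $ab^{-1}$, where $a$ and $b$ are independent and uniform in the
$n$th set of a left F\o lner sequence. By the mean ergodic theorem,
$\int\rho\,d\mu_n$ converges strongly to the invariant projection in
every unitary representation $\rho$.

\subsection{Traces and positive words}

A \emph{trace} on $G$ is a conjugation-invariant positive-definite
function $\tau$ with $\tau(e)=1$. We call it \emph{ergodic} if its GNS
representation is ergodic. Every trace is the barycentre of a Borel
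probability measure on the extremal traces, and a trace is extremal
exactly when its GNS representation generates a factor; see
\cite[Chapter~11]{BH}. For an ergodic trace, the measure gives no mass
to the constant trace $1$.

For a trace $\tau$, let $N_\tau$ be the normal subgroup generated by
$\{u\in G:\tau(u)\neq0\}$. A \emph{positive word} of degree $m\geq1$ is
a map $X:G\to G$ of the form
\[
        X(w)=c_0wc_1\cdots wc_m,
        \qquad c_0,\ldots,c_m\in G .
\]
Our first goal is the following statement.

\begin{proposition}\label{prop:full-support}
Let $\lambda$ be a finite Borel measure on the set of extremal traces
$\tau\neq1$ with $N_\tau=G$. For all positive words $X_1,\ldots,X_l$ and
every $\eps>0$, there is $w\in G$ such that
\[
        \int|\tau(X_i(w))|\,d\lambda(\tau)<\eps
        \qquad(1\leq i\leq l).
\]
\end{proposition}

Fix one such trace $\tau$. It generates a factor $M$, which has type
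$\mathrm{II}_1$ because $G$ has no nontrivial finite-dimensional unitary
representation. Write $x^a=axa^{-1}$ for $x\in M$ and $a\in G$, and
consider the condition
\begin{equation}\label{eq:commute}
        \lim_{n\to\infty}\int\|xy^a-y^ax\|_2^2\,d\mu_n(a)=0 .
\end{equation}
For fixed $x\in M$, the elements $y\in G$ satisfying \eqref{eq:commute}
form a subgroup. Let $M_0$ be the set of $x$ for which this subgroup is
all of $G$. Then $M_0$ is a unital $C^*$-subalgebra of $M$. It is
invariant under conjugation by $G$, because $(\mu_n)$ is asymptotically
invariant. If $x\in M_0$, then \eqref{eq:commute} holds for every
$y\in M$, since the span of $G$ is dense in $\|\cdot\|_2$.

\subsection{The case of a trivial commuting algebra}

\begin{lemma}\label{lem:case-a}
If $M_0=\mathbb C1$, then every positive word $X$ satisfies
\[
        \lim_{n\to\infty}\ \sup_{h\in G}\int|\tau(X(ah))|^2\,d\mu_n(a)=0 .
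\]
\end{lemma}

\begin{proof}
Let $\mean$ be any left-invariant mean on $G$. We show by induction that
all the defects $\beta_m$ of Section~\ref{sec:words} vanish. Suppose
that $\beta_{m-1}=0$, and let $f(t)=\tau(tb)$ be a test functional of
length $m$.

Let $u\in G$ satisfy $\tau(u)\neq0$, and let $\nu_n$ be the law of $u^a$
when $a$ has law $\mu_n$. Since $M$ is a factor, the conjugation
representation $\rho$ on $L^2(M)\ominus\mathbb C1$ is ergodic. Hence so
is $\rho\otimes\overline\rho$, and
\[
        \kappa(\nu_n)^2
        \leq
        \Bigl\|\int\rho(a)u^\circ\otimes\overline{\rho(a)u^\circ}
        \,d\mu_n(a)\Bigr\|^2
        \longrightarrow0 .
\]
Proposition~\ref{prop:perturbation}, with $c=|\tau(u)|$ and $t=b^*$,
gives
\[
        \int\tau(b^*vbv^{-1})\,d\nu_n(v)\longrightarrow\tau(b^*b).
\]
Expanding $\|vbv^{-1}-b\|_2^2$, we obtain \eqref{eq:commute} with $x=b$
and $y=u$. Such elements $u$ generate $G$, so $b\in M_0=\mathbb C1$.
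Thus $f(t)=\tau(t)f(1)$, and \eqref{eq:recursion} gives $\beta_m=0$.

A $\mathrm{II}_1$ factor contains infinitely many pairwise orthogonal
unitaries. By Lemma~\ref{lem:trace}, we have
$\mean_w|\tau(X(w))|^2=0$ for every left-invariant mean. The assertion
follows, because for any sequence $h_n\in G$ every weak-$*$ cluster
point of $\mu_n*\delta_{h_n}$ is such a mean.
\end{proof}

\subsection{Commuting conjugates}

When $M_0$ is nontrivial, we average over asymptotically commuting
conjugates. This is a variant of the vanishing arguments for characters
used by Bekka \cite{Bekka} and by Dudko and Medynets \cite{DM}.

Fix a sequence $(s_i)_{i\geq1}$ in which every element of $G$ occurs
infinitely often. For $\mathbf a=(a_1,\ldots,a_r)\in G^r$, put
\[
        w_r(\mathbf a)=s_1^{a_1}s_2^{a_2}\cdots s_r^{a_r}.
\]
For a bounded function $\psi:G^r\to[0,\infty)$, put
\[
        \Lambda_r(\psi)=
        \limsup_{n_1\to\infty}\cdots\limsup_{n_r\to\infty}
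        \int\psi\,d(\mu_{n_1}\otimes\cdots\otimes\mu_{n_r}).
\]
The functional $\Lambda_r$ is monotone and sublinear. None of these
objects depends on $\tau$.

\begin{lemma}\label{lem:case-b}
If $M_0\neq\mathbb C1$, then every positive word $X$ satisfies
\[
        \lim_{r\to\infty}\Lambda_r\bigl(|\tau(X(w_r))|^2\bigr)=0 .
\]
\end{lemma}

\begin{proof}
Let $m$ be the degree of $X$. The algebra $M_0$ is spanned by its
unitaries and is not central, while the $m$th powers generate $G$. Hence
there are a unitary $z\in M_0$ and an element $g\in G$ such that $z$
does not commute with $g^m$. The element
\[
        q=\tfrac12(1+zg^mz^*g^{-m})
\]
then satisfies $\|q\|_2<1$.

Fix $r$. For bounded functions $A,B:G^r\to M$, write $A\equiv B$ if
$\Lambda_r(\|A-B\|_2^2)=0$. This equivalence relation respects sums and
products. Put $a_0=e$. For $x\in M_0$ and $y\in M$, we have
\begin{equation}\label{eq:exact}
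        x^{a_i}y^{a_j}\equiv y^{a_j}x^{a_i}
        \qquad(0\leq i,j\leq r,\ i\neq j).
\end{equation}
For $j>i$, this follows from \eqref{eq:commute}, since
$x^{a_i}\in M_0$. For $i>j$, conjugate by $a_i^{-1}$ and use
\eqref{eq:commute} together with the symmetry of $\mu_n$.

Let $Y=X(w_r)$. It is a product of constants and of elements
$s_j^{a_j}$, each index $j$ occurring exactly $m$ times. Put
$I=\{i\leq r:s_i=g\}$. For $i\in I$, formula \eqref{eq:exact} and the
invariance of $M_0$ give
$Y(z^*)^{a_i}Y^{-1}\equiv(g^mz^*g^{-m})^{a_i}$. Therefore
\[
        \tfrac12\bigl(Y+z^{a_i}Y(z^*)^{a_i}\bigr)\equiv q^{a_i}Y .
\]
The averaging operation on the left preserves the trace. Moreover,
$z^{a_i}$ commutes with $q^{a_j}$ up to $\equiv$ when $j\neq i$.
Applying the operation successively for all $i\in I$, we obtain
\[
        \tau(Y)1\equiv\tau\Bigl(\prod_{i\in I}q^{a_i}\cdot Y\Bigr)1,
\]
with the product taken in increasing order. Thus
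\[
        \Lambda_r(|\tau(Y)|^2)
        \leq
        \Lambda_r\Bigl(\Bigl\|\prod_{i\in I}q^{a_i}\Bigr\|_2^2\Bigr).
\]
For fixed $y\in M$, the mean ergodic theorem gives
\[
        \int\|yq^a\|_2^2\,d\mu_n(a)
        =\int\tau\bigl(y^*y\,(qq^*)^a\bigr)\,d\mu_n(a)
        \longrightarrow\|y\|_2^2\|q\|_2^2 .
\]
Evaluating the limits from the inside, we conclude that
$\Lambda_r(|\tau(Y)|^2)\leq\|q\|_2^{2|I|}$. Finally, $|I|\to\infty$ as
$r\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:full-support}]
For bounded $\psi:G\to[0,\infty)$, define
\[
        \Lambda(\psi)=\limsup_{n\to\infty}\limsup_{r\to\infty}
        \Lambda_r\Bigl(\int\psi(aw_r)\,d\mu_n(a)\Bigr).
\]
Put $\psi_\tau=\sum_i|\tau\circ X_i|^2$. Then $\Lambda(\psi_\tau)=0$ for
every extremal trace $\tau\neq1$ with $N_\tau=G$. If $M_0=\mathbb C1$,
this follows from Lemma~\ref{lem:case-a}. Otherwise it follows from
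Lemma~\ref{lem:case-b}, since $\mu_n$ has finite support and
$w\mapsto X_i(aw)$ is a positive word.

The functions $\psi_\tau$ are uniformly bounded. Applying Fatou's lemma
to each upper limit gives $\Lambda(\int\psi_\tau\,d\lambda)=0$. Hence
$\inf_w\int\psi_\tau(w)\,d\lambda(\tau)=0$, and the Cauchy--Schwarz
inequality completes the proof.
\end{proof}

\subsection{Random normal subgroups}

An extremal trace with $N_\tau\neq G$ vanishes outside a proper normal
subgroup. We treat these traces by two algebraic lemmas. The normal
subgroups of a countable group $\Gamma$ form a compact metrizable
subspace of $\{0,1\}^\Gamma$, in which each set $\{N:g\in N\}$ is
clopen.

\begin{lemma}\label{lem:large-order}
Let $\nu$ be a finite Borel measure on the proper normal subgroups of
$G$. Then, for every $m\geq1$,
\[
        \inf_{g\in G}\nu\{N:g^m\in N\}=0 .
\]
\end{lemma}

\begin{proof}
If $G$ is simple, take any $g$ with $g^m\neq e$. Assume that $G$ is
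finitely generated.

Enumerate $G$. Given a proper normal subgroup, adjoin the normal
closures of the elements in turn, skipping a step whenever it would
produce $G$. Finite generation shows that the union is proper, and it is
then a maximal normal subgroup. This procedure is Borel. We may
therefore assume that $\nu$ is carried by maximal normal subgroups. By
regularity, it suffices to find, for each compact set $K$ of such
subgroups, an element $g$ with $g^m\notin N$ for all $N\in K$.

We first observe that if $C$ is a compact set of maximal normal
subgroups, and $N\notin C$ is another maximal normal subgroup, then
$\bigcap C\not\leq N$. Indeed, compactness gives
$x_1,\ldots,x_l\notin N$ such that each member of $C$ contains some
$x_i$. The iterated commutator of the normal closures of the $x_i$ lies
in $\bigcap C$, and maps onto the nonabelian simple group $G/N$.

Since the $m$th powers generate $G$, there are a partition of $K$ into
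compact sets $K_1,\ldots,K_n$ and elements $g_i$ with $g_i^m\notin N$
for all $N\in K_i$. By the observation, no maximal normal subgroup
contains both $\bigcap K_i$ and $\bigcap(K\setminus K_i)$. Their product
is therefore $G$. Choose $h_i\in\bigcap(K\setminus K_i)$ congruent to
$g_i$ modulo $\bigcap K_i$. Then $g=h_1\cdots h_n$ is congruent to $g_i$
modulo every $N\in K_i$, as required.
\end{proof}

Let $\mathbb F$ be the free group on $x$ and $y$. Let $\mathcal W$ be
the set of products of the letters $x$ and $y$, without inverses, in
which $y$ occurs at least once.

\begin{lemma}\label{lem:combination}
Let $\nu$ be a finite Borel measure on the normal subgroups of
$\mathbb F$. Suppose that $x$ has infinite order modulo $\nu$-almost
every $N$. Then, for every $\eps>0$, there is $Y\in\mathcal W$ with
\[
        \nu\{N:Y\text{ has finite order modulo }N\}\leq2\eps .
\]
\end{lemma}

\begin{proof}
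For $W\in\mathcal W$, let $C(W)$ be the set of $N$ modulo which $W$
commutes with $x$. Choose $W$ so that $\nu(C(W))$ is within $\eps$ of
its supremum over $\mathcal W$.

For almost every $N\in C(W)$, there is at most one $t\geq0$ such that
$x^tW$ has finite order modulo $N$. Choose $t$ for which this happens on
a subset of $C(W)$ of measure at most $\eps$, and put $Y=x^tW$.

For every $n$, the word $Y^{n!}$ belongs to $\mathcal W$, and
\[
        C(Y^{n!})\supseteq C(W)\cup\{N:Y^{n!}\in N\}.
\]
By the choice of $W$, we have $\nu\{N\notin C(W):Y^{n!}\in N\}\leq\eps$.
Now let $n\to\infty$.
\end{proof}

\subsection{Escape for ergodic traces}

\begin{proposition}\label{prop:trace-escape}
Let $\phi$ be an ergodic trace on $G$. For every $L\geq1$ and $\eps>0$,
there is $h\in G$ such that $|\phi(h^k)|<\eps$ for $1\leq k\leq L$.
\end{proposition}

\begin{proof}
Write $\phi=\int\tau\,d\lambda(\tau)$, where $\lambda$ is carried by the
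extremal traces different from $1$. Split $\lambda=\lambda_0+\lambda_1$
according to whether $N_\tau=G$ or $N_\tau\neq G$. The map
$\tau\mapsto N_\tau$ is Borel, since each set $\{\tau:g\in N_\tau\}$ is
open. Let $\nu$ be the image of $\lambda_1$ under this map. Then
\begin{equation}\label{eq:split}
        |\phi(h)|\leq\int|\tau(h)|\,d\lambda_0(\tau)+\nu\{N:h\in N\}
        \qquad(h\in G).
\end{equation}

By Lemma~\ref{lem:large-order}, choose $g_j\in G$ with
$\nu\{N:g_j^{j!}\in N\}<1/j$. For $W\in\mathcal W$, the map
$w\mapsto W(g_j,w)$ is a positive word. Enumerate $\mathcal W$, and
apply Proposition~\ref{prop:full-support} to its first $j$ members with
error $1/j$. This gives $h_j\in G$ such that
\begin{equation}\label{eq:all-words}
        \int|\tau(W(g_j,h_j))|\,d\lambda_0(\tau)\longrightarrow0
        \qquad\text{for every }W\in\mathcal W .
\end{equation}

Let $p_j:\mathbb F\to G$ send $x$ to $g_j$ and $y$ to $h_j$, and let
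$\nu_j$ be the image of $\nu$ under $N\mapsto p_j^{-1}(N)$. Passing to a
subsequence, we may assume that $\nu_j$ converges weak-$*$ to a measure
$\nu_\infty$. By the choice of $g_j$, the element $x$ has infinite order
modulo $\nu_\infty$-almost every $N$.

Apply Lemma~\ref{lem:combination} to $\nu_\infty$, with $\eps/3$ in
place of $\eps$, and let $Y$ be the resulting word. For each $k\geq1$,
formulas \eqref{eq:split} and \eqref{eq:all-words} give
\[
        \limsup_{j\to\infty}|\phi(p_j(Y)^k)|
        \leq\nu_\infty\{N:Y^k\in N\}\leq2\eps/3 .
\]
Take $h=p_j(Y)$ with $j$ sufficiently large.
\end{proof}

\begin{corollary}\label{cor:hull}
Let $v$ be a unit vector in a unitary representation $\pi$ of $G$, and
put $\psi(g)=\langle\pi(g)v,v\rangle$. If the pointwise closed convex
hull of the conjugates of $\psi$ contains an ergodic trace, then
$\inf_g\|P_{\langle g\rangle}v\|=0$.
\end{corollary}

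\begin{proof}
Let $\phi$ be such a trace, and let $L\geq1$. By
Proposition~\ref{prop:trace-escape}, there is $h\in G$ with
\[
        \sum_{|k|<L}\frac{L-|k|}{L^2}\,\phi(h^k)<\frac2L .
\]
The left side is real, affine and continuous in $\phi$. The same
inequality therefore holds for some conjugate of $\psi$. By
\eqref{eq:fejer}, some conjugate $g$ of $h$ satisfies
$\|P_{\langle g\rangle}v\|^2<2/L$.
\end{proof}

\subsection{Completion of the amenable theorem}\label{subsec:completion}

If $\omega$ is a conjugation-invariant Borel probability measure on the
proper subgroups of $G$, then
\begin{equation}\label{eq:irs}
        \phi_\omega(g)=\omega\{H:g\in H\}
\end{equation}
is an ergodic trace. Indeed, it is a matrix coefficient of
$\int^\oplus\ell^2(G/H)\,d\omega(H)$, and every $G/H$ is infinite.

\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
Suppose that $G$ has a nontrivial quotient $Q$ of exponent $m$. Then $Q$
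is infinite. In $\ell^2(Q)$ we have
$\|P_{\langle g\rangle}\delta_e\|^2\geq1/m$ for all $g$, so (2) fails.
The shift on $(\mathbb Z/2\mathbb Z)^Q$ is an ergodic algebraic action
in which every cyclic subgroup acts with order at most $m$. Hence (3)
and (4) fail, as in \cite[Theorem~1.9]{BF26}.

From now on, assume (1).

For (2), let $v$ be a unit vector. Passing to the cyclic
subrepresentation generated by $v$, we may assume that $M=\pi(G)''$ has
a faithful normal tracial state $\tau$. The vector state of $v$ has a
density $d\in L^1(M,\tau)$. By the mean ergodic theorem in $L^2(M)$ and
approximation, $\int ada^{-1}\,d\mu_n(a)$ converges in $L^1(M)$ to a
conjugation-invariant density. This density defines a trace on $G$ in
the closed convex hull of the conjugates of
$\langle\pi(\cdot)v,v\rangle$. Since it comes from a normal state, its
GNS representation is contained in a multiple of $\pi$, and is ergodic.
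Now apply Corollary~\ref{cor:hull}.

For (3), almost every stabilizer is a proper subgroup, because the
action is ergodic and the space is atomless. Thus
$g\mapsto\mu\{x:gx=x\}$ is a trace of the form \eqref{eq:irs}. Apply
Proposition~\ref{prop:trace-escape} and sum over $1\leq k\leq L$.

For (4), assume that $G$ is finitely generated. The Koopman
representation of an ergodic algebraic action is $\ell^2(I)$, where $I$
is the set of nontrivial characters of the compact group. The stabilizer
$H_i$ of each $i\in I$ is proper. Let $J\subseteq I$ be finite and
nonempty, and consider the unit vector
\[
        v=|J|^{-1/2}(\delta_i)_{i\in J}\in\bigoplus_{i\in J}\ell^2(I).
\]
Its matrix coefficient is $|J|^{-1}\sum_{i\in J}1_{H_i}$.

Since $G$ is finitely generated, its proper subgroups form a compact
subset of $\{0,1\}^G$. Average the measure
$|J|^{-1}\sum_{i\in J}\delta_{H_i}$ over conjugation by $\mu_n$, and let
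$\omega$ be a weak-$*$ cluster point. Then $\phi_\omega$ is an ergodic
trace in the closed convex hull required by Corollary~\ref{cor:hull}.
Hence
\[
        \inf_{g\in G}\sum_{i\in J}\|P_{\langle g\rangle}\delta_i\|^2=0 .
\]
Finitely supported vectors are dense in $\ell^2(I)$, so this
representation has cyclic escape. By \eqref{eq:expansion}, the action is
directionally expansive.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
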